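\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\qA}{\boldsymbol{\mathcal{A}}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\qX}{\mathbf{X}}
\newcommand{\qY}{\mathbf{Y}}
\newcommand{\PD}{\mathcal{P}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Equiv}{\mathrm{Equiv}}
\newcommand{\Inn}{\mathrm{InnAut}}
\newcommand{\Out}{\mathrm{OutEquiv}}
\newcommand{\curv}{\mathrm{curv}}
\newcommand{\HdR}{H_{\mathrm{dR}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
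\numberwithin{equation}{section}

\title{Picard groups of star products and a normal form for self-equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bursztyn and Waldmann that
describes, in terms of Poisson cohomology, the kernel of the classical
limit map on the Picard group of a star product. The proof uses only
leading terms of automorphisms, and one of the original hypotheses is
not needed. The same argument gives the existence and classification of
bimodule deformations of a line bundle with contravariant connection.
\end{abstract}

\section{Introduction}

A formal deformation of an algebra does not change its $K_0$-group
\cite{Ros}, but it can change its Picard group: non-isomorphic
invertible bimodules may have the same classical limit. For star
products, Bursztyn and Waldmann \cite{BW} measured this ambiguity by the
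first Poisson cohomology. The purpose of this note is to give a simpler
proof of their result.

To be specific, let $\star$ be a star product on a Poisson manifold
$(M,\pi)$, and put $\A=C^\infty(M)$ and $\qA=(\A[[\lambda]],\star)$.
Reduction modulo $\lambda$ is a homomorphism
$\cl_*:\Pic(\qA)\to\Pic(\A)$. Consider the two lifting conditions
\begin{itemize}
\item[Q0)] every Casimir function is the classical limit of a central
  element of $\qA$;
\item[Q1)] every Poisson vector field is the classical limit of a
  derivation of $\qA$.
\end{itemize}
Under these conditions we construct a bijection
\begin{equation}\label{eq:main}
  \ker(\cl_*)\;\cong\;
  \frac{H^1_\pi(M,\C)}{2\pi i H^1_\pi(M,\Z)}
  +\lambda H^1_\pi(M,\C)[[\lambda]],
\end{equation}
and in the symplectic case a canonical group isomorphism of this form.

This is \cite[Thm.~7.1]{BW}. The hypotheses there are two conditions C0)
and C1), which ask for linear choices of the above lifts with prescribed
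values on Hamiltonian vector fields, and a third condition
\cite[(7.2)]{BW}, which asks that the chosen lifts be compatible with
inner automorphisms. The third condition is verified in \cite{BW} only
for symplectic manifolds, and we do not use it. The survey \cite{Wal}
already states \eqref{eq:main} under Q0) and Q1) alone, but refers to
\cite{BW} for the proof. We know of no other proof.

The argument of \cite{BW} splits off the first-order part of a
self-equivalence and takes the logarithm of what remains. It then
identifies the logarithms of inner automorphisms using the star
exponential, computes derivations modulo quasi-inner ones, and
reassembles the two parts by means of the third condition. Neither the
splitting nor the logarithm is a homomorphism, so the passage to
quotient groups also needs justification.

We stay inside the group of self-equivalences, where a single
observation replaces these steps. A unit that is central up to some
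order is an exactly central element plus a small remainder, and this
determines the leading terms of all inner automorphisms
(Lemma~\ref{lem:inner}). A normal form modulo inner automorphisms
follows by successive approximation (Proposition~\ref{prop:normal}). It
gives \eqref{eq:main}, and also the existence and classification theorem
for deformations of line bundles \cite[Thm.~6.5]{BW}. Beyond elementary
differential geometry, the only result we use without proof is the basic
fact from Morita theory stated in Section~\ref{sec:morita}. We do not
revisit the description of the image of $\cl_*$ in \cite{BW}, which is
a separate application of \cite{BW02}.

Several ingredients come from earlier work. The reduction to
self-equivalences is that of \cite[Cor.~3.11]{BW}, and we prove it by
the lifting argument for projective modules of \cite{BW00}.
Lemma~\ref{lem:inner} iterates the use of Q0) made once in
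\cite[Thm.~5.8]{BW}. Order-by-order correction of self-equivalences is
standard on symplectic manifolds, see \cite{GR,Gutt}. The curvature of
the semiclassical limit was first computed by Bursztyn \cite{Bu}.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:twist} reduces
questions about bimodules to questions about self-equivalences, and
Section~\ref{sec:normal} proves the normal form. We apply it to line
bundles in Section~\ref{sec:line} and, independently, to the kernel of
$\cl_*$ in Section~\ref{sec:kernel}.

\section{Preliminaries on star products and bimodules}
\label{sec:prelim}

\subsection{Star products and Poisson cohomology}

Functions, forms and vector fields are complex. Operators on formal
series are $\C[[\lambda]]$-linear, and $a_r$ denotes the coefficient of
$\lambda^r$ in a series $a$. A \emph{star product} is an associative
product $\star=\sum_r\lambda^rC_r$ on $\A[[\lambda]]$ with unit $1$ and
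bidifferential $C_r$, such that $C_0(f,g)=fg$ and
\[
  [f,g]:=f\star g-g\star f=i\lambda\{f,g\}+O(\lambda^2).
\]
An element $u\in\qA$ is a unit exactly when $u_0$ vanishes nowhere. The
\emph{self-equivalences} of $\qA$ are its automorphisms of the form
$\id+O(\lambda)$. They form a group $\Equiv(\qA)$, in which the maps
$\Ad(u):f\mapsto u\star f\star u^{-1}$ form a normal subgroup
$\Inn(\qA)$. The quotient is denoted by $\Out(\qA)$.

Let $\PD$ be the space of Poisson vector fields, that is, derivations of
both the product and the bracket of $\A$. Its quotient by the
Hamiltonian vector fields $\{h,\cdot\}$ is $H^1_\pi(M,\C)$, and $h$ is a
\emph{Casimir} if $\{h,\cdot\}=0$. A closed $1$-form $\alpha$ defines
$\alpha^\sharp\in\PD$ by $\alpha^\sharp(f)=\pi(\alpha,df)$. The classes
$[\alpha^\sharp]$ for which $\alpha$ has integer periods make up
$H^1_\pi(M,\Z)$. Consider the additive subgroups of $\PD$ given by
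\[
  B_0=\bigl\{u^{-1}\{u,\cdot\} : u\in\A\text{ nowhere zero}\bigr\},
  \qquad
  B_n=\bigl\{\{h,\cdot\} : h\in\A\bigr\}\quad(n\geq1).
\]
The forms $du/u$ are exactly the closed forms $\alpha$ with periods in
$2\pi i\Z$: given $\alpha$, take $u=\exp\int\alpha$ on each component of
$M$. They include all exact forms. Hence
\begin{equation}\label{eq:target}
  \prod_{n\geq0}\PD/B_n
  =\frac{H^1_\pi(M,\C)}{2\pi i H^1_\pi(M,\Z)}
  +\lambda H^1_\pi(M,\C)[[\lambda]].
\end{equation}
For each $n$ fix a set $R_n\subseteq\PD$ of representatives of $\PD/B_n$
with $0\in R_n$. Then
\[
  R=\bigl\{v\in\PD[[\lambda]] : v_n\in R_n\text{ for all }n\bigr\}
\]
maps bijectively onto \eqref{eq:target}.

\begin{example}\label{ex:sympl}
On a symplectic manifold, Casimirs are locally constant and therefore
central. Every Poisson vector field is locally $\{h,\cdot\}$ with $h$
unique up to a constant, and the local derivations
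$(i\lambda)^{-1}[h,\cdot]$ glue. So Q0) and Q1) hold for every star
product. For examples on general Poisson manifolds, see
\cite[Sec.~6]{BW}.
\end{example}

\subsection{Invertible bimodules and their deformations}
\label{sec:morita}

Let $\qA'=(\A[[\lambda]],\star')$ be a second formal deformation of
$\A$ with unit $1$. On all $(\qA',\qA)$-bimodules, the left and right
actions of $\C[[\lambda]]$ are required to agree. A bimodule is
\emph{invertible} if it has a two-sided inverse under the tensor
product. The group $\Pic(\qA)$ consists of the isomorphism classes of
invertible $(\qA,\qA)$-bimodules, and $\cl_*[\qY]=[\qY/\lambda\qY]$. We
use the following part of Morita's theorem \cite[Ch.~II]{Bass}:
\begin{quote}
An invertible $(\qA',\qA)$-bimodule is finitely generated and projective
as a left $\qA'$-module, and each of its left $\qA'$-linear
endomorphisms is the right action of a unique element of $\qA$.
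\end{quote}

Let $\X=\Gamma^\infty(L)$ for a complex line bundle $L$ over $M$. A
\emph{$(\star',\star)$-deformation} of $\X$ is an
$(\qA',\qA)$-bimodule structure $(\bullet',\bullet)$ on $\X[[\lambda]]$
whose two actions reduce to pointwise multiplication modulo $\lambda$.
An \emph{equivalence} of deformations is a bimodule isomorphism of the
form $\id+O(\lambda)$.

\section{Bimodule deformations and self-equivalences}
\label{sec:twist}

For a deformation $\qX$ and $T\in\Equiv(\qA)$, let $\qX_T$ be the
deformation with the same left action and with right action
$(x,f)\mapsto x\bullet T(f)$. The map $x\otimes y\mapsto x\bullet T(y)$
gives
\begin{equation}\label{eq:tensor}
  \qX_T\otimes_{\qA}\qA_{T'}\cong\qX_{TT'}.
\end{equation}
In particular $\qA_T$ is invertible, and so is $\qX_T$ whenever $\qX$ is.

\begin{lemma}\label{lem:twist}
Let $\qX$ be an invertible $(\star',\star)$-deformation of $\X$.
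\begin{enumerate}
\item Every $(\star',\star)$-deformation of $\X$ is equivalent to
  $\qX_T$ for some $T\in\Equiv(\qA)$.
\item $\qX_T$ and $\qX_{T'}$ are isomorphic if and only if $T=\Ad(u)T'$
  for a unit $u$. They are equivalent if and only if this holds with
  $u_0=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\qY$ be a deformation. By projectivity, the reduction $\qX\to\X$
lifts through $\qY\to\X$ to a left $\qA'$-linear map $j:\qX\to\qY$. It
has the form $\id+O(\lambda)$, so it is bijective. For $f\in\qA$, the
map $x\mapsto j^{-1}(j(x)\bullet f)$ is left linear, so it equals
$x\mapsto x\bullet T(f)$ for a unique $T(f)$. By uniqueness $T$ is an
algebra homomorphism, and reduction modulo $\lambda$ gives $T_0=\id$.
Thus $T\in\Equiv(\qA)$, and $j:\qX_T\to\qY$ is an equivalence.

The left linear bijections $\qX_T\to\qX_{T'}$ are the maps
$x\mapsto x\bullet u$ with $u$ a unit. Such a map is right linear
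exactly when $T(f)\star u=u\star T'(f)$ for all $f$, and it is
$\id+O(\lambda)$ exactly when $u_0=1$.
\end{proof}

\begin{corollary}\label{cor:ker}
The map $T\mapsto[\qA_T]$ induces a group isomorphism
$\Out(\qA)\cong\ker(\cl_*)$.
\end{corollary}

\begin{proof}
Let $[\qY]\in\ker(\cl_*)$. As a direct summand of some $\qA^m$, the
module $\qY$ is $\lambda$-adically complete, separated and without
$\lambda$-torsion. A $\C$-linear section of $\qY\to\qY/\lambda\qY\cong\A$
therefore identifies $\qY$ with $\A[[\lambda]]$, and makes it a
$(\star,\star)$-deformation of $\A$. Now apply \eqref{eq:tensor} and
Lemma~\ref{lem:twist} to $\qX=\qA$.
\end{proof}

\section{Self-equivalences modulo inner automorphisms}
\label{sec:normal}

\subsection{Leading terms of inner automorphisms}

For $n\geq0$, let $G_n$ be the group of self-equivalences congruent to
$\id$ modulo $\lambda^{n+1}$. For $T\in G_n$ write
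\[
  T=\id+i\lambda^{n+1}s_n(T)+O(\lambda^{n+2}).
\]
Then $s_n(T)\in\PD$, as one sees from $T(f\star g)=Tf\star Tg$ in order
$\lambda^{n+1}$ and $T[f,g]=[Tf,Tg]$ in order $\lambda^{n+2}$.

\begin{lemma}\label{lem:inner}
Every element of $B_n$ equals $s_n(\Ad(u))$ for some unit
$u\equiv1\bmod\lambda^n$. If Q0) holds, then
$s_n(G_n\cap\Inn(\qA))=B_n$.
\end{lemma}

\begin{proof}
Suppose a unit is written as $u=z+\lambda^kh$, with $z$ central and
$h\in\qA$. Then $\Ad(u)f-f=\lambda^k[h,f]\star u^{-1}$, so
\begin{equation}\label{eq:Ad}
  \Ad(u)=\id+i\lambda^{k+1}u_0^{-1}\{h_0,\cdot\}+O(\lambda^{k+2}).
\end{equation}
The first assertion follows by taking $k=n$, with $z=0$ if $n=0$ and
$z=1$ if $n\geq1$.

Now let $\Ad(u)\in G_n$, and start from $k=0$, $z=0$, $h=u$. As long as
$k<n$, formula \eqref{eq:Ad} shows that $h_0$ is a Casimir. By Q0) we
then have $h=z'+\lambda h'$ with $z'$ central, and
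\[
  u=(z+\lambda^kz')+\lambda^{k+1}h'
\]
raises $k$ by one. On reaching $k=n$ we get
$s_n(\Ad(u))=u_0^{-1}\{h_0,\cdot\}$. If $n=0$, then $h=u$ and this lies
in $B_0$. If $n\geq1$, the first step showed that $u_0$ is a Casimir, so
it equals $\{h_0/u_0,\cdot\}\in B_n$.
\end{proof}

\subsection{The normal form}

\begin{definition}
A map $E:\PD[[\lambda]]\to\Equiv(\qA)$ is \emph{admissible} if
$E(0)=\id$ and, for all $n\geq0$,
\begin{equation}\label{eq:adm}
  v\equiv w\bmod\lambda^n
  \quad\Longrightarrow\quad
  E(v)-E(w)=i\lambda^{n+1}(v_n-w_n)+O(\lambda^{n+2}).
\end{equation}
\end{definition}

\begin{example}\label{ex:exp}
Assume Q1). For each $V\in\PD$ choose a derivation
$\widehat V=V+O(\lambda)$ of $\qA$, with $\widehat0=0$, and put
\begin{equation}\label{eq:E}
  E(v)=\exp\Bigl(i\sum_{r\geq0}\lambda^{r+1}\widehat{v_r}\Bigr).
\end{equation}
The exponent is a derivation divisible by $\lambda$, so $E(v)$ is a
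self-equivalence. If $v\equiv w\bmod\lambda^n$, the two exponents differ
by $i\lambda^{n+1}(v_n-w_n)+O(\lambda^{n+2})$, and their $m$-th powers
differ by $O(\lambda^{n+m})$. So $E$ is admissible.
\end{example}

\begin{proposition}\label{prop:normal}
Assume Q0), and let $E$ be admissible. Every self-equivalence has the
form
\[
  T=\Ad(u)\,E(v)
\]
with $u$ a unit and with a unique $v\in R$. If $T\in G_1$, then $v_0=0$
and one can take $u_0=1$.
\end{proposition}

\begin{proof}
For uniqueness, suppose $v,w\in R$ first differ in order $n$. By
\eqref{eq:adm}, $E(v)E(w)^{-1}$ lies in $G_n$, and its image under $s_n$
is $v_n-w_n\notin B_n$. By Lemma~\ref{lem:inner} it is not inner.

For existence, suppose $T\equiv\Ad(u)E(v)\bmod\lambda^{n+1}$, where
$v\in R$ has no terms of order $\geq n$. For $n=0$ this holds with $u=1$
and $v=0$. Since $T\,(\Ad(u)E(v))^{-1}\in G_n$, we have
\[
  T=\Ad(u)E(v)+i\lambda^{n+1}V+O(\lambda^{n+2})
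  \quad\text{with }V\in\PD.
\]
By Lemma~\ref{lem:inner}, $V=W+s_n(\Ad(u'))$ with $W\in R_n$ and a unit
$u'\equiv1\bmod\lambda^n$. Then \eqref{eq:adm} gives
\[
  T\equiv\Ad(u'\star u)\,E(v+\lambda^nW)\mod\lambda^{n+2}.
\]
This step changes $u$ and $v$ only by $O(\lambda^n)$. So they converge
$\lambda$-adically to a unit and to an element of $R$, and
$T=\Ad(u)E(v)$ in the limit, again by \eqref{eq:adm}. If $T\in G_1$,
start at $n=1$ with $u=1$ and $v=0$.
\end{proof}

\section{Deformations of line bundles with contravariant connections}
\label{sec:line}

\subsection{The semiclassical limit}

A \emph{contravariant connection} on $L$ is a linear map $f\mapsto D_f$
from $\A$ to the $\C$-linear operators on $\X=\Gamma^\infty(L)$ such that
\begin{equation}\label{eq:conn}
  D_f(gx)=gD_fx+\{f,g\}x,\qquad D_{fg}=fD_g+gD_f.
\end{equation}
Its curvature is $\curv(D)(f,g)=[D_f,D_g]-D_{\{f,g\}}$. As in
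\cite[Sec.~4]{BW}, we assume in this section that $\star'$ and $\star$
agree modulo $\lambda^2$. Writing $[\,,\,]'$ for the $\star'$-commutator,
define $\tau$ by
\[
  [f,g]-[f,g]'=\lambda^2\tau(f,g)+O(\lambda^3).
\]
The \emph{semiclassical limit} $D=S(\qX)$ of a
$(\star',\star)$-deformation is defined by
\[
  f\bullet'x-x\bullet f=i\lambda D_fx+O(\lambda^2).
\]
It is immediate from this formula that equivalent deformations have the
same limit, and that
\begin{equation}\label{eq:ST}
  S(\qX_T)=S(\qX)-s_0(T).
\end{equation}

\begin{lemma}\label{lem:curv}
$S(\qX)$ is a contravariant connection with curvature $\tau$.
\end{lemma}

\begin{proof}
Let $\ell_f$ and $r_f$ be the left and right actions of $f$, and put
$\Delta_f=\ell_f-r_f$. The bimodule axioms give
\begin{align*}
  [\Delta_f,r_g]&=r_{[f,g]},\\
  \ell_f\Delta_g+r_g\Delta_f&=\Delta_{f\star g}+\ell_{f\star'g-f\star g},\\
  [\Delta_f,\Delta_g]&=\Delta_{[f,g]}-\ell_{[f,g]-[f,g]'}.
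\end{align*}
In order $\lambda$, the first two identities are \eqref{eq:conn}. In
order $\lambda^2$, the third reads $-[D_f,D_g]=-D_{\{f,g\}}-\tau(f,g)$.
\end{proof}

\begin{remark}
In \cite{BW} the two actions are subtracted in the opposite order, and
the prescribed curvature is written $-\tau$. This is the same condition:
$-D$, regarded as acting on sections from the right, has curvature
$-\curv(D)$.
\end{remark}

\subsection{Existence and classification}

The hypothesis on $\star'$ in the next theorem is the one written
$\star'\in\Phi_L([\star])$ in \cite[Thm.~6.5]{BW}.

\begin{theorem}\label{thm:line}
Let $\star$ satisfy Q0) and Q1), and suppose that $\Gamma^\infty(L)$ has
an invertible $(\star',\star)$-deformation. Then every contravariant
connection $D$ on $L$ with curvature $\tau$ is the semiclassical limit
of a $(\star',\star)$-deformation. The equivalence classes of
deformations with limit $D$ are in bijection with
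$H^1_\pi(M,\C)[[\lambda]]$.
\end{theorem}

\begin{proof}
Let $\qX$ be an invertible deformation, and take $E$ from \eqref{eq:E}.
By \eqref{eq:conn}, the operator $D_f-S(\qX)_f$ is multiplication by a
function $V(f)$, and $V$ is a vector field. By Lemma~\ref{lem:curv},
\[
  0=\bigl(\curv(D)-\curv(S(\qX))\bigr)(f,g)=\{Vf,g\}+\{f,Vg\}-V\{f,g\}.
\]
So $V\in\PD$, and $\qX_{E(-V)}$ has limit $D$ by \eqref{eq:ST}.

We may therefore assume that $S(\qX)=D$. By Lemma~\ref{lem:twist} and
\eqref{eq:ST}, the equivalence classes with limit $D$ correspond to the
cosets of $\{\Ad(u):u_0=1\}$ in $G_1$. By
Proposition~\ref{prop:normal}, the maps $E(v)$ with $v\in R$ and $v_0=0$
represent each coset exactly once. The required bijection sends the
class of $\qX_{E(v)}$ to $\sum_{n\geq1}\lambda^{n-1}[v_n]$.
\end{proof}

\section{The kernel of the classical limit map}
\label{sec:kernel}

\subsection{Poisson manifolds}

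\begin{theorem}\label{thm:main}
Let $\star$ be a star product on $(M,\pi)$ satisfying Q0) and Q1), and
let $E$ be given by \eqref{eq:E}. Then
$[\qA_{E(v)}]\mapsto\sum_n\lambda^n[v_n]$, for $v\in R$, is a
well-defined bijection
\[
  \ker(\cl_*)\longrightarrow
  \frac{H^1_\pi(M,\C)}{2\pi i H^1_\pi(M,\Z)}
  +\lambda H^1_\pi(M,\C)[[\lambda]].
\]
Consequently the injectivity of $\cl_*$ is equivalent to
$H^1_\pi(M,\C)=0$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:ker} and Proposition~\ref{prop:normal}, the map
$v\mapsto[\qA_{E(v)}]$ is a bijection from $R$ to $\ker(\cl_*)$. The set
$R$ maps bijectively onto \eqref{eq:target}, which is a single point
exactly when $H^1_\pi(M,\C)=0$.
\end{proof}

\begin{remark}
As in \cite{BW}, the bijection involves choices and need not be a
homomorphism. Its leading terms, however, are canonical. The images of
the groups $G_n$ filter $\ker(\cl_*)$, and by Q1) and
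Lemma~\ref{lem:inner} the homomorphism $s_n$ identifies the $n$-th
successive quotient with $\PD/B_n$.
\end{remark}

\subsection{Symplectic manifolds}

Here there is a canonical admissible map. Let $\alpha$ be a formal
series of closed $1$-forms. Locally write $\alpha=dH$, and let $e^H$ be
the ordinary \emph{pointwise} exponential. Another choice of $H$
multiplies $e^H$ by a locally constant, hence central, unit. So the
local operators $\Ad(e^H)$, which are series of differential operators,
glue to a self-equivalence $\Theta(\alpha)$.

\begin{theorem}
For every star product on a symplectic manifold, the map
$\alpha\mapsto[\qA_{\Theta(\alpha)}]$ induces a group isomorphism
\[
  \frac{\HdR^1(M,\C)}{2\pi i\HdR^1(M,\Z)}
  +\lambda\HdR^1(M,\C)[[\lambda]]
  \longrightarrow\ker(\cl_*).
\]
\end{theorem}

\begin{proof}
Let $\alpha=dH$ and $\beta=dK$ locally; inverses below are taken with
respect to $\star$. The unit $u=e^H\star e^K\star(e^{H+K})^{-1}$ does
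not depend on the primitives. It is therefore global, and
$\Theta(\alpha)\Theta(\beta)=\Ad(u)\Theta(\alpha+\beta)$. If $\alpha_0$
has periods in $2\pi i\Z$ and the other $\alpha_r$ are exact, then $e^H$
can be chosen globally, so $\Theta(\alpha)$ is inner. By
Corollary~\ref{cor:ker}, the map in the statement is a well-defined
homomorphism.

Since $\pi$ is nondegenerate, $\sharp$ identifies closed $1$-forms with
$\PD$, and the source of this homomorphism with \eqref{eq:target}. By
Example~\ref{ex:sympl} and Proposition~\ref{prop:normal}, it remains
only to check that $\alpha^\sharp\mapsto\Theta(\alpha)$ is admissible.
Clearly $\Theta(0)=\id$. Formula \eqref{eq:Ad} with $k=0$ and $z=0$ gives
$\Theta(\alpha)=\id+i\lambda\alpha_0^\sharp+O(\lambda^2)$, which is
\eqref{eq:adm} for $n=0$. If $\alpha\equiv\beta\bmod\lambda^n$ with
$n\geq1$, choose $H\equiv K\bmod\lambda^n$. Then
\[
  e^H\star(e^K)^{-1}=1+\lambda^n(H_n-K_n)+O(\lambda^{n+1}),
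\]
and \eqref{eq:Ad} with $k=n$ and $z=1$ gives \eqref{eq:adm}.
\end{proof}

\begin{remark}
The identification in \cite{BW} is built from the star exponential
$\mathrm{Exp}(H)$ in place of $e^H$. Both are multiplied by $e^c$ when a
constant $c$ is added to $H$. So $\mathrm{Exp}(H)\star(e^H)^{-1}$ is a
global unit, and the two constructions attach the same element of
$\ker(\cl_*)$ to $\alpha$.
\end{remark}

\end{document}
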